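\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A short proof of the conic boundary expansion]
{A Short Proof of the Boundary Expansion for the Loewner-Nirenberg Problem near conic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's theorem that solutions of the Loewner-Nirenberg problem near a cone or an edge have a joint expansion in the two normal directions. One application of the maximum principle controls all tangential derivatives. The expansion then follows from interpolation and ordinary differential equations. No estimates of eigenvalues or eigenfunctions are needed, and the regularity theory at smooth boundary points is not assumed.
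\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

For $n\ge 3$ and a domain $\Omega\subset\mathbb R^n$, the Loewner-Nirenberg problem asks for a positive function $u$ such that
\begin{align}
\label{eq-LN} \Delta u&=\frac14n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,\\
\label{eq-LN-bd} u&=\infty\quad\text{on }\partial\Omega.
\end{align}
The equation says that the metric $u^{\frac4{n-2}}|dx|^2$ has scalar curvature $-n(n-1)$.

In bounded $C^2$-domains, existence, uniqueness and the rate of blow-up go back to Loewner and Nirenberg \cite{LN}. Kichenassamy \cite{K} obtained a further term for $C^{2,\alpha}$-domains. The full expansion at a smooth boundary is due to Mazzeo \cite{Maz} and to Andersson, Chru\'sciel, and Friedrich \cite{ACF}. For a class of singular boundary points, Han and Shen \cite{HS} identified the leading term as the solution in the tangent cone. When the domain is locally a cone with a smooth cross section, Jiang \cite{J} proved an expansion to all orders in two variables at once. Han, Jiang, and Shen \cite{HJS} later allowed Lipschitz cross sections, and obtained an expansion in the radial variable with a pointwise bound for the remainder. See \cite{SWX}, \cite{Z} for recent developments. To our knowledge, \cite{J} contains the only proof of the joint expansion. Here we give a simpler one.

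We use the setting of \cite{J}. Fix $2\le k\le n$ and a smooth domain $S\subsetneq\mathbb S^{k-1}$, and put
\begin{align*}
T&=\{(y,r\theta): y\in\mathbb R^{n-k},\ r>0,\ \theta\in S\},\\
T_M&=T\cap\{|y|<M,\ r<M\}.
\end{align*}
Suppose that $T$ is Lipschitz. Then by \cite{HS}, the problem \eqref{eq-LN}-\eqref{eq-LN-bd} in $T$ has a positive solution of the form $u_T=r^{-\frac{n-2}2}u_S(\theta)$. This is our only use of the Lipschitz condition. Let $d_S\in C^\infty(\overline S)$ be positive in $S$ and equal to the distance to $\partial S$ near $\partial S$. We fix a thin collar of $\partial S$ with geodesic coordinates $(d_S,z)$, $z\in\partial S$.

The following two definitions restate those of \cite{J}.

\begin{definition}\label{def-d}
Let $b\in\mathbb N$. A smooth function $w$ on $T_M$ has a \emph{boundary expansion of order $d_S^b$} if, in the collar,
\[
w=\sum_{l=0}^b\sum_{j=0}^{\lfloor l/n\rfloor}c_{l,j}(y,r,z)\,d_S^l(\log d_S)^j+R_b,
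\]
where, for each product $D$ of the operators $r\partial_r,\partial_y,\partial_z$, each $i\ge0$ and each $\alpha\in(0,1)$, there is a constant $C$ with
\[
|Dc_{l,j}|\le C,\qquad |D\partial_{d_S}^iR_b|\le Cd_S^{b+\alpha-i}.
\]
Outside the collar, all derivatives of $w$ with respect to $r\partial_r,\partial_y,\partial_\theta$ are required to be bounded.
\end{definition}

\begin{definition}\label{def-r}
Let $a\in J\subset(0,\infty)$. A function $v$ has an \emph{expansion of order $r^a$ with $O(d_S^\tau)$ coefficients} if, for some $\epsilon>0$,
\[
v=\sum_{i\in J,\,i\le a}\sum_{j=0}^{\tilde N_i}\tilde c_{i,j}(y,\theta)\,r^i(\log r)^j+\tilde R_a,
\]
where $d_S^{-\tau}\tilde c_{i,j}$ and $d_S^{-\tau}r^{-a-\epsilon}\tilde R_a$ have boundary expansions of order $d_S^b$ for every $b$.
\end{definition}

The exponents come from the operator
\[
L_S=\Delta_S-\frac{n(n+2)}4u_S^{\frac4{n-2}}.
\]
Let $0<\lambda_1\le\lambda_2\le\cdots\to\infty$ be the eigenvalues of $-L_S$ (see Appendix \ref{sec-Spec}), and let $\mu_i>0>\nu_i$ be the roots of $t^2+(k-2)t=\lambda_i$. Let $J$ be the smallest set which contains every $\mu_i$ and is closed under $(a,b)\mapsto a+b+\frac{n-2}2$ and, if $k<n$, under $a\mapsto a+2$. This is the index set of \cite{J}. It has finitely many elements in each bounded interval.

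We prove the main theorem of \cite{J}, which is Theorem 1.4 there.

\begin{theorem}[Jiang]\label{thm-Main}
Let $u\in C^2(T_M)$ be a positive solution of \eqref{eq-LN} in $T_M$ with $u=\infty$ on $\partial T\cap\partial T_M$. Then for every $a\in J$, the difference $u-u_T$ has an expansion of order $r^a$ with $O(d_S^{\frac{n+2}2})$ coefficients in $T_{M/2}$. The constants in the estimates are independent of $u$.
\end{theorem}

In \cite{J}, the function $v=u-u_T$ is expanded in eigenfunctions of $L_S$, and the resulting series are summed together with their derivatives and their images under $L_S$. This rests on a Weyl-type lower bound for $\lambda_i$, derived from pointwise estimates of the eigenfunctions. The coefficients and remainders then need their own elliptic regularity arguments. The derivatives in $y$ need separate barriers, and the theory at smooth boundary points is quoted.

Our proof replaces all of this by three steps.
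\begin{enumerate}
\item One difference quotient argument bounds all tangential derivatives of $u$, treating $\partial_y$, $r\partial_r$ and $\partial_z$ alike. No elliptic estimate is used afterwards, because decay of a function now passes to its derivatives by interpolation.
\item An ODE in $d_S$ gives the expansion in $d_S$. For solutions of the linearized equation, the same ODE turns decay in $L^2(S)$ into decay of the whole expansion.
\item Instead of constructing the terms $r^i(\log r)^j$, we annihilate them. For a suitable polynomial $P$, the function $P(r\partial_r)v$ decays quickly in $L^2(S)$. This needs only $\lambda_i\to\infty$. We apply step (2) to this one function and integrate in $r$.
\end{enumerate}
Besides the existence of $u_T$, which is part of the statement, we use only textbook facts: the maximum principle, interior Schauder and Harnack estimates, Rellich's theorem (see \cite{GT}), the spectral theorem for compact operators, and the Gagliardo-Nirenberg inequality \cite{N}.

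The individual devices are not new. Comparison with solutions in balls comes from \cite{LN}, \cite{HS}, and barriers built from a blow-up solution itself appear in \cite{HJS}. Step (1) is Nirenberg's method of difference quotients, localized as in the truncated translations of Escher, Pr\"uss, and Simonett \cite{EPS}. Costin and Dupaigne \cite{CD} use rotations in a similar way for blow-up solutions in a ball. The passage from tangential regularity to an expansion through an ODE follows \cite{Maz}, \cite{ACF}, \cite{HJ}. Testing for an expansion with polynomials in $r\partial_r$ is an idea from Melrose's theory \cite{Mel}; see also \cite{BM}. Separating finitely many low modes from the rest is standard for conic problems; compare \cite{HJS}, \cite{Z}. Our contribution is the way these devices are combined.

Section \ref{sec-comp} contains the pointwise bounds. Steps (1), (2) and (3) are carried out in Sections \ref{sec-tan}, \ref{sec-ds} and \ref{sec-proof}. The appendices contain the spectral decomposition and two calculus lemmas.

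\section{Comparison with the solution in the infinite cone}\label{sec-comp}

From now on $u$ is as in Theorem \ref{thm-Main}. We write
\begin{gather*}
m=\frac{n-2}2,\qquad p=\frac{n+2}{n-2},\qquad \kappa=\frac{n(n-2)}4,\\
\rho=d_S,\qquad \delta=r\rho,\qquad U=\delta^mu,\qquad U_T=\delta^mu_T=\rho^mu_S.
\end{gather*}
Thus $\Delta u=\kappa u^p$, $mp=m+2$, $\kappa=m(m+1)$ and $\kappa p=\kappa+n$. The function $\delta$ is comparable to the distance to $\partial T$.

\emph{Every bound below is asserted in each $T_{M'}$ with $M'<M$.} Constants may depend on $T$, $M$, $M'$ and on the exponents and derivatives involved, but not on $u$. Whatever is proved for $u$ also holds for $u_T$.

Recall that a sum of positive supersolutions of \eqref{eq-LN} is a supersolution. Also, for a ball $B=B_R(x_0)$, the function
\[
u_B=\bigg(\frac{2R}{\big|R^2-|x-x_0|^2\big|}\bigg)^m
\]
solves \eqref{eq-LN} on both sides of $\partial B$.

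\begin{lemma}\label{lem-basic}
We have $C^{-1}\le U\le C$, $|U-1|\le C\rho^{1/2}$, and $|\nabla^lu|\le C\delta^{-m-l}$ for every $l$.
\end{lemma}

\begin{proof}
Fix $x\in T_{M'}$, and let $c>0$ be a small constant. Comparison with $u_B$ in $B=B_{c\delta(x)}(x)$ gives $U(x)\le C$.

Suppose that $\rho(x)$ is small. Let $x_0$ be the point of $\partial T$ nearest to $x$, and set $s=|x-x_0|=r\sin\rho$ and $R=cr$, with $r,\rho$ evaluated at $x$. Since $S$ is smooth, $T$ has an interior tangent ball $B^+$ and an exterior tangent ball $B^-$ of radius $R$ at $x_0$. With $B=B_R(x_0)$, the maximum principle gives
\[
u\le u_{B^+}\ \text{ in }B^+,\qquad u_{B^-}\le u+u_B\ \text{ in }B\cap T.
\]
(Apply it first with $B^\pm$ slightly shrunk.) At $x$ this reads
\[
\Big(s+\frac{s^2}{2R}\Big)^{-m}-CR^{-m}\le u(x)\le\Big(s-\frac{s^2}{2R}\Big)^{-m}.
\]
Hence $|U-1|\le C(\rho+\rho^m)\le C\rho^{1/2}$. In particular $U\ge\frac12$ for small $\rho$.

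Since $\Delta u/u=O(\delta^{-2})$, Harnack's inequality along a chain of boundedly many balls of radius comparable to $r$ gives $U\ge C^{-1}$ at the remaining points. The derivative bounds follow from interior estimates in the balls $B_{c\delta(x)}(x)$.
\end{proof}

Let $\cL=\Delta-\kappa pu^{p-1}$ be the linearization at $u$. Lemma \ref{lem-basic} gives $|\nabla u|^2\le Cu^{p+1}$. Therefore, in $T_{M'}$ and for small $\eta>0$,
\begin{equation}\label{eq-barrier}
\cL u=-nu^p,\qquad \cL u^{1+\eta}\le(-n+C\eta)u^{p+\eta}\le0.
\end{equation}
The second barrier blows up faster than $u$, so it will allow us to ignore $\partial T$ in the maximum principle. As a first use, we recover a bound known from \cite{HS}, \cite{J}.

\begin{lemma}\label{lem-bounded}
The function $v=u-u_T$ is bounded.
\end{lemma}

\begin{proof}
Let $\epsilon>0$. By \eqref{eq-barrier} and the convexity of $t^p$, the function $u+\epsilon u^{1+\eta}$ is a supersolution of \eqref{eq-LN} in $T_{M'}$. By Lemma \ref{lem-basic}, it exceeds $u_T$ near $\partial T$. So for any ball $B$ with $B\cap T\subset T_{M'}$,
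\[
u_T\le u+\epsilon u^{1+\eta}+u_B\quad\text{in }B\cap T.
\]
Letting $\epsilon\to0$ and exchanging $u$ and $u_T$, we get $|v|\le u_B$. Now evaluate at the center of $B$.
\end{proof}

\section{Tangential derivative estimates}\label{sec-tan}

We call a vector field \emph{tangential} if it is one of the $\partial_{y_i}$, or $X=r\partial_r$, or a smooth vector field on $\overline S$ tangent to $\partial S$. Let $\cB$ be the ring of smooth functions $f$ on $T_M$ such that $Z_1\cdots Z_jf$ is bounded for all $j\ge0$ and all tangential $Z_1,\dots,Z_j$. Equivalently, all derivatives of $f$ are bounded in the coordinates
\begin{equation}\label{eq-coord}
(y,\log r,z,\log\rho)\ \text{ in the collar},\qquad (y,\log r,\theta)\ \text{ elsewhere}.
\end{equation}

\begin{theorem}\label{thm-tan}
$U\in\cB$.
\end{theorem}

\begin{proof}
Let $\cB_j^s$ be the set of $f$ with $|\nabla^lZ_1\cdots Z_if|\le C\delta^{s-l}$ for all $l\ge 0$, all $i\le j$ and all tangential $Z_1,\dots,Z_i$. If $Z=\sum Z^b\partial_b$ is tangential, then $Z\delta/\delta$ and the Cartesian derivatives $\partial_aZ^b$ are smooth functions of $\theta\in\overline S$. By the first fact, it suffices to show that $u\in\cB_j^{-m}$ for all $j$. By the second fact and $[\partial_a,Z]=\sum(\partial_aZ^b)\partial_b$, we have
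\[
\partial_a:\cB^s_j\to\cB^{s-1}_j,\qquad [\Delta,Z]:\cB^s_j\to\cB_j^{s-2}.
\]

Lemma \ref{lem-basic} gives $u\in\cB_0^{-m}$. Assume that $u\in\cB_j^{-m}$. Differentiating the equation, we find
\begin{equation}\label{eq-diff}
\cL(Z_1\cdots Z_iu)\in\cB^{-m-2}_{j+1-i}\qquad\text{for }1\le i\le j+1,
\end{equation}
because in the commutator terms and the remaining nonlinear terms at most $i-1$ of the fields fall on any one factor $u$.

Let $h=Z_1\cdots Z_ju$, and let $Z$ be tangential. Take $M'<M''<M$ and a cutoff $\chi\in C_c^\infty(\{|y|<M'',\,r<M''\})$ equal to $1$ on $T_{M'}$. For small $|t|$ put
\[
\Phi_t(x)=e^{t\chi(x)Z}x,\qquad h_t=h\circ\Phi_t-h,
\]
where $e^{sZ}$ is the flow of $Z$. This flow preserves $T$. It is a translation in $y$, a dilation in $r$, or a smooth flow in $\theta\in\overline S$. In each case
\[
|\nabla\Phi_t-\mathrm{Id}|+r|\nabla^2\Phi_t|\le C|t|,\qquad \delta\circ\Phi_t=(1+O(t))\delta.
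\]
Since $h\in\cB_0^{-m}$, the chain rule gives
\[
\Delta h_t=(\Delta h)\circ\Phi_t-\Delta h+O(|t|\delta^{-m-2}).
\]
We claim that
\begin{equation}\label{eq-quot}
\cL h_t\ge-C|t|u^p.
\end{equation}
If $j=0$, then $h=u$, and this follows from the convexity inequality $(u\circ\Phi_t)^p-u^p\ge pu^{p-1}h_t$. If $j\ge1$, write $\Delta h=\kappa pu^{p-1}h+\cL h$. Here $u^{p-1}\in\cB_1^{-2}$, and $\cL h\in\cB_1^{-m-2}$ by \eqref{eq-diff}. Then \eqref{eq-quot} follows because $f\circ\Phi_t-f=O(|t|\delta^s)$ for every $f\in\cB_1^s$.

Now $h_t=O(u)$, and $h_t$ vanishes outside $T_{M''}$. So for $\epsilon>0$ the function $h_t-C|t|u-\epsilon u^{1+\eta}$ is negative near $\partial T_{M''}$. By \eqref{eq-barrier} and \eqref{eq-quot}, it is a subsolution for $\cL$ in $T_{M''}$. Applying the maximum principle and letting $\epsilon\to0$, we get $h_t\le C|t|u$. Dividing by $|t|$ and letting $t\to0$ from both sides gives $|Zh|\le Cu$ in $T_{M'}$.

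Finally, \eqref{eq-diff} with $i=j+1$ and interior estimates give $Zh\in\cB_0^{-m}$. Hence $u\in\cB_{j+1}^{-m}$.
\end{proof}

\section{Expansions with respect to $d_S$}\label{sec-ds}

All computations in this section take place in the collar. Let $\cP$ be the ring of polynomials in $\rho$ and $\rho^n\log\rho$ with coefficients $c(y,r,z)\in\cB$. Its monomials are the $\rho^l(\log\rho)^j$ with $j\le l/n$. Let $\cP_0$ be the ideal of polynomials without constant term. Define
\begin{align*}
\cA&=\{f\in\cB:\ f\in\cP+\rho^s\cB\text{ in the collar, for every }s\},\\
\cF&=\rho^{m+2}\cA=d_S^{\frac{n+2}2}\cA.
\end{align*}
Elements of $\cA$ have boundary expansions of every order in each $T_{M'}$, in the sense of Definition \ref{def-d}. The ring $\cA$ is preserved by $X$, by $\partial_y$, and by multiplication by $r^a$ for $a\ge0$. If $f_1,\dots,f_l\in\cA$ and $G$ is smooth near a compact convex set containing the values of $(f_1,\dots,f_l)$, then $G(f_1,\dots,f_l)\in\cA$. This follows from Taylor's formula about the values at $\rho=0$.

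Put $Y=\rho\partial_\rho$ and
\[
I=(Y+1)(Y-n)=(Y-m)(Y-m-1)-\kappa p.
\]
We have
\begin{equation}\label{eq-polar}
r^2\Delta=X^2+(k-2)X+\Delta_S+r^2\Delta_y,
\end{equation}
and $\Delta_S=\partial_\rho^2+H\partial_\rho+\Delta_z$, where $H$ is smooth up to $\rho=0$ and $\Delta_z$ is the Laplacian of the level sets of $\rho$. Hence, for any $b\in\mathbb R$,
\begin{equation}\label{eq-normal}
r^{2-b}\rho^{m+2}\Delta(r^b\rho^{-m}f)=(I+\kappa p+\rho E_b)f,
\end{equation}
where
\[
E_b=H(Y-m)+\rho\big(\Delta_z+(X+b)(X+b+k-2)+r^2\Delta_y\big).
\]
All we need about $E_b$ is that it preserves $\rho^s\cA$ and $\rho^s\cB$ for every $s$.

\begin{lemma}\label{lem-I}
Let $f\in\cB$, $s>0$ and $s\ne n$.
\begin{itemize}
\item[(a)] If $If\in\rho\cP+\cP_0^2+\rho^s\cB$, then $f\in\cP_0+\rho^s\cB$.
\item[(b)] If $If\in\rho^n\cP_0+\rho^s\cB$, then $f\in\rho^n\cP+\rho^s\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
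For $l\ne-1,n$, the operator $I$ is invertible on the span of $\rho^l,\dots,\rho^l(\log\rho)^j$. Also $I(\rho^n\log\rho)=(n+1)\rho^n$. The monomial $\rho^n\log\rho$ does not occur in the ideal $\rho\cP+\cP_0^2$, and only powers $l>n$ occur in $\rho^n\cP_0$. So there is $\Sigma\in\cP_0$ in case (a), and $\Sigma\in\rho^n\cP$ in case (b), with $I(f-\Sigma)\in\rho^s\cB$. By Lemma \ref{lem-Euler},
\[
f-\Sigma-c_1\rho^{-1}-c_2\rho^n\in\rho^s\cB
\]
for some $c_1,c_2\in\cB$ independent of $\rho$. Since $f$ is bounded, $c_1=0$.
\end{proof}

\subsection{Expansion of $u$}
Let $Q(w)=\kappa\big((1+w)^p-1-pw\big)$. This function is smooth for $w>-1$ and vanishes to second order at $0$.

\begin{theorem}\label{thm-U}
The functions $U$ and $U_T$ belong to $\cA$ and equal $1$ at $\rho=0$.
\end{theorem}

\begin{proof}
By \eqref{eq-normal} with $b=-m$, the function $w=U-1$ satisfies
\begin{equation}\label{eq-w}
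Iw=Q(w)-\rho E_{-m}(1+w).
\end{equation}
Fix an irrational $\sigma\in(0,\frac12)$. We show that $w\in\cP_0+\rho^s\cB$ for $s=\sigma,2\sigma,\dots$. Since $w\in\cB$ and $|w|\le C\rho^{1/2}$, Lemma \ref{lem-interp} gives $w\in\rho^\sigma\cB$, which is the first case.

Suppose that $w-\Sigma\in\rho^s\cB$ with $\Sigma\in\cP_0$. Both $w$ and $\Sigma$ lie in $\rho^\sigma\cB$, so $w^l-\Sigma^l\in\rho^{s+\sigma}\cB$ for $l\ge2$. The Taylor remainder of $Q(w)$ of order $N$ lies in $\rho^{N\sigma}\cB$. Taking $N$ large, we see that the right side of \eqref{eq-w} lies in $\rho\cP+\cP_0^2+\rho^{s+\sigma}\cB$. Lemma \ref{lem-I}(a) completes the induction.
\end{proof}

\subsection{Expansions from $L^2$ bounds}
We write $\|\cdot\|$ for the norm of $L^2(S)$ at fixed $(y,r)$. The next lemma is the reason that $L^2$ estimates will suffice in Section \ref{sec-proof}.

\begin{lemma}\label{lem-key}
Let $V\in\cA$ equal $\kappa p$ at $\rho=0$, and let $a\ge0$. Suppose that $h\in\delta^{-m}\cB$ satisfies
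\[
\|h\|\le Cr^a,\qquad (r^2\Delta-\rho^{-2}V)h\in r^a\cF.
\]
Then $h\in r^b\cF$ for every $b<a$.
\end{lemma}

\begin{proof}
Since $2m\ge1$, Lemma \ref{lem-interp} applies to $\delta^mh$ with the weight $r^{a+m}$. It gives $f:=r^{-b}\rho^mh\in\cB$. By \eqref{eq-normal},
\[
If-(V-\kappa p)f+\rho E_bf\in\rho^{n+2}\cA.
\]
Note that $V-\kappa p\in\cA\cap\rho\cB$. Suppose that $f\in\rho^n\cP+\rho^s\cB$ with $s+\frac12$ a nonnegative integer; this is true for $s=-\frac12$. Then $If\in\rho^n\cP_0+\rho^{s+1}\cB$, and Lemma \ref{lem-I}(b) gives $f\in\rho^n\cP+\rho^{s+1}\cB$. By induction $f\in\rho^n\cA$. As $n-m=m+2$, this says that $h\in r^b\cF$.
\end{proof}

The difference $v=u-u_T$ is bounded, belongs to $\delta^{-m}\cB$, and satisfies
\[
r^2\Delta v=\rho^{-2}Vv,\qquad V=\kappa p\int_0^1\big(tU+(1-t)U_T\big)^{p-1}dt.
\]
By Theorem \ref{thm-U}, we may apply Lemma \ref{lem-key} with $a=0$. Thus
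\begin{equation}\label{eq-start}
v\in r^{-\epsilon}\cF\quad\text{for every }\epsilon>0.
\end{equation}

\section{Proof of Theorem \ref{thm-Main}}\label{sec-proof}

Let $\cN=X^2+(k-2)X+L_S$. This operator commutes with $X$. For $b>0$, let $P_b$ be the polynomial
\[
P_b(t)=\prod_{\mu_i\le b}(t-\mu_i).
\]

\begin{lemma}\label{lem-L2}
Let $b>0$. If $g\in r^{-\epsilon}\cF$ for every $\epsilon>0$ and $\cN g\in r^b\cF$, then $\|P_b(X)g\|\le Cr^b$.
\end{lemma}

\begin{proof}
Fix $y$, and let $g_i(r)$ and $f_i(r)$ be the coefficients of $g$ and $\cN g$ in the eigenbasis of $L_S$. By \eqref{eq-sym}, we have $(X-\nu_i)(X-\mu_i)g_i=f_i$. The function $\psi_i=(X-\mu_i)g_i$ is $o(r^{\nu_i})$ as $r\to0$. Hence, for $r\le r_0=M'$,
\begin{align*}
\psi_i(r)&=\int_0^r\Big(\frac sr\Big)^{|\nu_i|}f_i(s)\frac{ds}s,\\
g_i(r)&=\Big(\frac r{r_0}\Big)^{\mu_i}g_i(r_0)-\int_r^{r_0}\Big(\frac rs\Big)^{\mu_i}\psi_i(s)\frac{ds}s.
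\end{align*}
Let $\mu$ be the least $\mu_i$ greater than $b$. Minkowski's inequality gives
\begin{align}
\Big(\sum_i\psi_i^2\Big)^{\frac12}&\le\int_0^r\|(\cN g)(s)\|\frac{ds}s\le Cr^b,\label{eq-low}\\
\Big(\sum_{\mu_i>b}g_i^2\Big)^{\frac12}&\le Cr^\mu+C\int_r^{r_0}\Big(\frac rs\Big)^\mu s^b\frac{ds}s\le Cr^b.\label{eq-high}
\end{align}
The hypotheses, and hence both estimates, persist when a polynomial in $X$ is applied to $g$. The modes of $P_b(X)g$ with $\mu_i>b$ are therefore controlled by \eqref{eq-high}. For each of the finitely many other modes, write $P_b(t)=(t-\mu_i)\tilde P(t)$ and apply \eqref{eq-low} to $\tilde P(X)g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Main}]
Let $\cG\subset\cF$ be the space of finite sums of terms $c(y,\theta)r^i(\log r)^j$ with $i\in J$, $j\ge0$ and $c\in\cF$. We claim that
\begin{equation}\label{eq-claim}
v\in\cG+r^a\cF
\end{equation}
for every real $a$. By \eqref{eq-start}, this holds for $a=-\frac16$. Assume that $v-\Sigma\in r^a\cF$ for some $\Sigma\in\cG$ and some $a\ge-\frac16$, and put $b=a+\frac13$.

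By \eqref{eq-polar}, the equation for $v$ is
\begin{equation}\label{eq-v}
\cN v=F:=r^2u_T^pQ(v/u_T)-r^2\Delta_yv.
\end{equation}
We first check that $F\in\cG+r^b\cF$. For the term $r^2\Delta_yv$, this is clear from the definition of $J$. By Taylor's formula, the other term is a linear combination of
\[
F_l=u_S^{p-1}\,v\,(v/u_T)^{l-1},\qquad 2\le l<N,
\]
plus $F_N$ times a smooth function of $U/U_T$, and this last factor lies in $\cA$. By Theorem \ref{thm-U}, \eqref{eq-start} and $m\ge\frac12$,
\[
u_S^{p-1}\in\rho^{-2}\cA,\qquad v/u_T,\ \Sigma/u_T\in r^{\frac13}\rho^n\cA.
\]
So $F_N\in r^b\cF$ for large $N$, and replacing $v$ by $\Sigma$ changes each $F_l$ by an element of $r^b\cF$. After this replacement $F_l$ lies in $\cG$, because $1/u_T=r^m/u_S$ and $J+J+m\subset J$. Thus $F\in\cG+r^b\cF$.

Choose a nonzero polynomial $P$ with roots in $J$ such that $P(X)$ annihilates both $\Sigma$ and the part of $F$ in $\cG$. Set
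\[
h=P_b(X)P(X)v.
\]
Then $h\in r^a\cF\cap\delta^{-m}\cB$. Since $\cN P(X)v=P(X)F\in r^b\cF$, Lemma \ref{lem-L2} gives $\|h\|\le Cr^b$. Moreover, with $V=\kappa pU_T^{p-1}$,
\[
(r^2\Delta-\rho^{-2}V)h=\cN h+r^2\Delta_yh\in r^b\cF.
\]
Pick $a'\in(a+\frac14,b)\setminus J$. Lemma \ref{lem-key} gives $h\in r^{a'}\cF$. All roots of $P_bP$ lie in $J$, so Lemma \ref{lem-Euler} gives $v\in\cG+r^{a'}\cF$. Each step gains at least $\frac14$, and \eqref{eq-claim} follows.

Now let $a\in J$, and choose $\epsilon>0$ with $J\cap(a,a+\epsilon]=\emptyset$. Apply \eqref{eq-claim} with the exponent $a+\epsilon$, and absorb the terms with $i>a$ into $r^{a+\epsilon}\cF$. Since $\cF=d_S^{\frac{n+2}2}\cA$, the result is the expansion required by Definition \ref{def-r}. At each step the list of possible monomials, and hence $P$, can be chosen independently of $u$. So the constants do not depend on $u$.
\end{proof}

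\begin{remark}
The rule for the integers $\tilde N_i$ in \cite[Section 6]{J} can be read off afterwards. Comparing coefficients in \eqref{eq-v} gives
\begin{align*}
\big(L_S+i(i+k-2)\big)\tilde c_{i,j}&+(j+1)(2i+k-2)\tilde c_{i,j+1}\\
&+(j+1)(j+2)\tilde c_{i,j+2}=F_{i,j},
\end{align*}
where $F_{i,j}$ involves only coefficients with smaller $i$. Suppose that $F_{i,j}=0$ for $j\ge j_0$, and let $N$ be the largest index with $\tilde c_{i,N}\ne0$. If $N\ge j_0$, the equation for $j=N$ shows that $i$ is one of the $\mu_l$. If $N>j_0$, pairing the equation for $j=N-1$ with $\tilde c_{i,N}$ gives $\tilde c_{i,N}=0$, a contradiction. So $N<j_0$, except that $N=j_0$ is possible when $i$ is one of the $\mu_l$. In particular the first term has no logarithm, and
\[
u-u_T=O\big(r^{\mu_1}d_S^{\frac{n+2}2}\big).
\]
\end{remark}

\appendix

\section{The spectrum of $L_S$}\label{sec-Spec}

By Lemma \ref{lem-basic}, the potential $u_S^{p-1}$ is comparable to $\rho^{-2}$. Let $\mathcal H$ be the completion of $C_c^\infty(S)$ for the inner product
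\[
\langle\phi,\psi\rangle_{\mathcal H}=\int_S\big(\nabla\phi\cdot\nabla\psi+\kappa pu_S^{p-1}\phi\psi\big)d\theta.
\]
It embeds in $H_0^1(S)$, and hence compactly and densely in $L^2(S)$. So $L^2(S)$ has an orthonormal basis of functions $\phi_i\in\mathcal H$ with $\langle\phi_i,\cdot\rangle_{\mathcal H}=\lambda_i\langle\phi_i,\cdot\rangle_{L^2}$ and $0<\lambda_i\to\infty$.

Let $g\in\cF$ and fix $(y,r)$. Then $\nabla_\theta^jg=O(\rho^{m+2-j})$. So $L_Sg$ is bounded, and cutting off near $\partial S$ shows that $g\in\mathcal H$. The identity $\langle g,\phi\rangle_{\mathcal H}=-\langle L_Sg,\phi\rangle_{L^2}$ extends from $\phi\in C_c^\infty(S)$ to $\phi\in\mathcal H$. Hence
\begin{equation}\label{eq-sym}
\langle L_Sg,\phi_i\rangle_{L^2}=-\lambda_i\langle g,\phi_i\rangle_{L^2}.
\end{equation}

\section{Two elementary lemmas}\label{sec-lem}

These lemmas use only the definitions of $\cB$ and $\cF$.

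\begin{lemma}\label{lem-interp}
Let $\omega=r^a\rho^b$ with $a,b\ge0$. If $f\in\cB$ and $\int_S(f/\omega)^2\rho^{-1}d\theta$ is bounded, then $f\in\omega^\lambda\cB$ for every $\lambda\in(0,1)$.
\end{lemma}

\begin{proof}
Let $K$ be a cube of small fixed size in the coordinates \eqref{eq-coord}. On $K$, the weight $\omega$ is comparable to a constant $\omega_K$, and its derivatives are $O(\omega_K)$. The hypotheses give $\|f\|_{L^2(K)}\le C\omega_K$ and $\|f\|_{C^N(K)}\le C_N$ for all $N$. Given $j$ and $\lambda$, the Gagliardo-Nirenberg inequality yields, for $N$ large,
\[
\|f\|_{C^j(K)}\le C\|f\|_{L^2(K)}^\lambda\|f\|_{C^N(K)}^{1-\lambda}\le C\omega_K^\lambda.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-Euler}
Let $(t,\mathcal X)$ be either $(\rho,\cB)$, in the collar, or $(r,\cF)$. Let $P$ be a polynomial with real roots and $P(s)\ne0$. Suppose that $f\in t^{s_0}\mathcal X$ for some $s_0$, and that $P(t\partial_t)f\in t^s\mathcal X$. Then
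\[
f-\sum_{\gamma,j}c_{\gamma,j}t^\gamma(\log t)^j\in t^s\mathcal X,
\]
where $\gamma$ runs over the roots of $P$ less than $s$, $j$ is less than the multiplicity of $\gamma$, and the $c_{\gamma,j}\in\mathcal X$ are independent of $t$.
\end{lemma}

\begin{proof}
Suppose first that $g=(t\partial_t-\gamma)f\in t^s\mathcal X$ with $\gamma\ne s$. Then
\[
f=ct^\gamma+t^\gamma\int_{t_1}^t\xi^{-\gamma-1}g(\xi)\,d\xi,
\]
where $c$ is independent of $t$. Here we take $t_1=0$ if $\gamma<s$, and a fixed small $t_1>0$ if $\gamma>s$.

The last term lies in $t^s\mathcal X$. Indeed, this integral operator preserves the bound $O(t^s)$, derivatives in the other variables pass under the integral, and the $t\partial_t$-derivatives are read off from the ODE. When $\mathcal X=\cF$, apply this to each coefficient and each remainder in the expansion of $\rho^{-m-2}g$ in $\rho$. Evaluating at a fixed $t>0$ shows that $c\in\mathcal X$. If $\gamma>s$, the term $ct^\gamma$ is absorbed into $t^s\mathcal X$.

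In general, pick a root $\gamma$ of $P$. By induction on the degree, $(t\partial_t-\gamma)f$ is a finite sum of the stated kind plus an element of $t^s\mathcal X$. This sum is the image under $t\partial_t-\gamma$ of another such sum, in which only the power of $\log t$ accompanying $t^\gamma$ is raised, by one. Subtract the latter sum from $f$ and apply the first case.
\end{proof}

\end{document}
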